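# STACK AUTOMATA, TURING AUTOMATA AND THE EDGE OF CHAOS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kůrka proved that factors of finite automata have chaotic limits, and deduced that the quadratic system at the limit of period doubling is not such a factor. We carry this result to the next levels of his hierarchy of automata. Factors of automata with one stack still have chaotic limits, so no infinitely renormalizable quadratic system is among them. This is sharp: a single automaton with two stacks has all infinitely renormalizable quadratic systems as factors, whether or not their combinatorics is computable. On the other hand, some quadratic systems with chaotic limits are not factors of any automaton with finitely many stacks, nor of any cellular automaton.

key words: edge of chaos, chaotic limits, stack automata, Turing automata, renormalization.

## 1 Introduction

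A machine with infinite tapes is a continuous map of a compact space, and one can measure the complexity of a dynamical system by the weakest machine which has it as a factor. Kůrka [10] proposed this for finite, stack, Turing and cellular automata, and worked out the first level. His main theorem says that factors of finite automata have chaotic limits. It excludes the quadratic system at the limit of period doubling, the standard example of the edge of chaos. His later papers [11, 12, 13] show, with variants of the definition, that S-unimodal systems with finite, periodic or preperiodic kneading sequences are factors of finite automata. These results do not say which machine suffices at the edge of chaos.

More is known about languages. Crutchfield and Young [5] described the language at the limit of period doubling by an indexed grammar. Moore and Lakdawala [15] showed that it is recognized in real time with two stacks but not with one, and treated the other period-multiplying cascades as well. This is the closest precedent for our results, but it concerns a different question. A recognizer starts with blank memory and serves one language. A factor map has to be continuous on all configurations, including those with arbitrary contents of the memory, and it need not be finite-to-one. The opposite question, which computations the quadratic family can carry out, is studied by Rojas and Yampolsky [16].

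We first extend Kůrka's theorem to automata with a stack: each of their points is asymptotic to a chaotic subsystem (Theorem 1). We then construct one automaton with two stacks which has every infinitely renormalizable unimodal system without homtervals as a factor (Theorem 2). Thus every infinitely renormalizable quadratic system needs exactly two stacks, and one machine serves all of these uncountably many systems.

The machine simulates itself at a lower speed, and so maintains infinitely many clocks and irreversible switches. Keeping slowly changing data near the head by a recursive permutation of the tape is an idea from the real-time counters of Seiferas and Vitányi [17]. Recursion as a means of controlling all configurations goes back to Hooper [8] (see also [1, 2]), and hierarchical self-simulation is used by Gács [6]. On the side of the interval we use a form of the decomposition of Jonker and Rand [9], which we prove in the shape needed.

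Finally, the edge of chaos is not the top of the hierarchy. If a unimodal system with nonrecurrent critical point is a factor of an automaton of any of these kinds, its kneading sequence is computable (Theorem 3). This yields quadratic systems which have chaotic limits and lie outside all these classes. Finitely renormalizable systems with recurrent critical point are not treated here.

## 2 Stack automata

**Definition 1.** A dynamical system $(X,f)$ is a continuous self-map of a compact metric space. A system $(Y,g)$ is its *factor* if $\varphi f=g\varphi$ for some continuous surjection $\varphi:X\to Y$. Put $\omega(A)=\bigcap_n\overline{\bigcup_{m>n}f^m(A)}$. A system is *chaotic* if it is topologically transitive and has dense periodic points. It has *chaotic limits* if each point lies in a set $A$ with $\omega(A)$ chaotic.

These are the notions of [10]; a periodic orbit counts as chaotic. Chaotic limits pass to factors [10, Proposition 1]. If $C$ is a chaotic subsystem and $\omega(x)\subseteq C$, then $\omega(C\cup\{x\})=C$. To establish chaotic limits it is therefore enough to put each $\omega(x)$ into a chaotic subsystem.

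**Definition 2.** Let $A,Q,B,S$ be finite sets. An *automaton with $k$ stacks* is a system on
$$B^{\mathbb N}\times Q\times A^{\mathbb N}\times (S^{\mathbb N})^k$$
(output, state, input, stacks) given by a rule of the following form. Depending on the state, the first input letter and the top letters of the stacks, it chooses a new state, prefixes a letter to the output, and replaces each top letter by a finite, possibly empty, word. The first input letter is erased. We speak of a *stack automaton* if $k=1$ and of a *Turing automaton* if $k=2$.

The finite automata of [10] are automata with no stack. Two stacks form the two halves of a moving Turing tape, as in [14].

**Theorem 1.** *For every point $x$ of a stack automaton $(X,f)$ there is a chaotic subsystem $C$ with $\omega(x)\subseteq C$. In particular, every stack automaton has chaotic limits.*

Proof: We cut the run of $x$ at times of minimal stack height, as is usual for pushdown automata on infinite words [3]. Let $h(n)$ be the net number of letters added to the stack in the first $n$ steps, so $h(n+1)\ge h(n)-1$. We can choose times $n_0<n_1<\cdots$, at which the automaton has the same state $q$ and the same top letter $c$, as follows.

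(a) If $h(n)\to\infty$, then $h(n_i)<h(n_{i+1})$ and $h(n)\ge h(n_i)$ for all $n\ge n_i$.

(b) If $\liminf h(n)$ is finite, then all $h(n_i)$ equal it, and $h(n)\ge h(n_0)$ for $n\geq n_0$.

(c) If $\liminf h(n)=-\infty$, then $h(n_i)<h(n)$ for all $n<n_i$.

Between times $n_i$ and $n_{i+1}$ the automaton reads a nonempty word $a_i$ and prefixes a nonempty word $b_i$ to the output. In cases (a) and (b) it turns the top letter $c$ into a word $cw_i$, where $w_i$ is nonempty in (a) and empty in (b). In case (c) it erases a nonempty word $w_i$ from the stack. In no case does it inspect anything deeper.

For $\iota\in\mathbb N^{\mathbb Z}$ let $z(\iota)\in X$ have state $q$, output $b_{\iota_{-1}}b_{\iota_{-2}}\cdots$ and input $a_{\iota_0}a_{\iota_1}\cdots$. Its stack is $cw_{\iota_{-1}}w_{\iota_{-2}}\cdots$ in case (a), the stack of $f^{n_0}(x)$ in case (b), and $w_{\iota_0}w_{\iota_1}\cdots$ in case (c). The map $z$ is continuous, and with $\sigma$ the shift,
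$$f^{|a_{\iota_0}|}(z(\iota))=z(\sigma\iota).$$
Let $C$ be the closure of the union of the orbits of all points $z(\iota)$.

Let $U,V$ be nonempty open subsets of $C$. They contain points $f^s(z(\iota))$ and $f^t(z(\kappa))$. By continuity, for some $m$ this remains true if $\iota$ and $\kappa$ are changed outside $[-m,m]$. Take a periodic $\eta$ such that $\eta$ agrees with $\iota$, and $\sigma^{2m+1}\eta$ with $\kappa$, on $[-m,m]$. Then $z(\eta)$ is periodic and its orbit meets both $U$ and $V$. So $C$ is chaotic.

Finally put $\iota_i=\max\{i,0\}$. The points $z(\iota)$ and $f^{n_0}(x)$ have the same state and input. They have the same stack in cases (b) and (c), and the same top letter in case (a). Hence they make the same moves forever. The difference between their outputs is pushed to infinity, and so is the difference between their stacks in case (a). Their orbits are asymptotic, and $\omega(x)\subseteq C$. $\Box$

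**Corollary 1.** *Factors of stack automata have chaotic limits.*

## 3 A Turing automaton

**Definition 3.** A *cell* consists of a *delay* $d\in\{1,2,3,4\}$, a *mark* $e\in\{0,1\}$, a *value* in $\{0,1,2\}$, and a *queue*, which is a word of length at most 7 over the commands $\mathsf{l},\mathsf{r},\mathsf{s},\mathsf{x},\mathsf{o},\mathsf{m}$. The pair $(d,e)$ is its *label*. To *raise* a cell is to replace its value $v$ by $\min\{v+1,2\}$. With $\varepsilon$ the empty word, put
$$E(\mathsf l)=\mathsf{slo},\quad E(\mathsf r)=\mathsf{rso},\quad E(\mathsf s)=\mathsf{lsr},\quad E(\mathsf x)=\mathsf{lxr},\quad E(\mathsf o)=E(\mathsf m)=\mathsf{ooo},\quad E(\varepsilon)=\mathsf{xoo}.$$
A cell $y$ with delay $d$ *fetches* from a cell $z$ as follows.

1. The first command $c$ in the queue of $z$ is deleted. If this queue is empty, $c=\varepsilon$.
2. The queue of $y$ is replaced by $E(c)$. If $c=\mathsf m$ or $z$ has mark 1, the word $\mathsf m\mathsf o^{d-1}$ is appended.
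3. If $y$ has value 2, its value becomes 1 and $z$ is raised.

A *configuration* $(y,L,R)$ consists of a *control* cell $y$ and two infinite stacks of cells. An input letter consists of a bit and a *data letter* from an alphabet of ten letters. In one step the control is first raised if the bit is 1; we then say that the step *receives a token*. Next, if the queue of the control is empty, the control fetches from the top cell of $R$. Otherwise the first command of its queue is deleted and executed:

- $\mathsf l$ moves the top cell of $R$ to $L$, and $\mathsf r$ moves the top cell of $L$ to $R$;
- $\mathsf s$ exchanges the two top cells of $R$;
- $\mathsf x$ makes the top cell of $R$ fetch from the second;
- $\mathsf o$ and $\mathsf m$ do nothing.

The output alphabet has one letter. The resulting system is denoted by $(X,f)$ in Sections 3 and 5.

Keeping the top cell of $R$ in the state, together with the control, shows that $(X,f)$ is a Turing automaton. Data letters do not influence its moves. Tokens influence only values.

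Call a configuration *marked* if its control has mark 1 or has a queue beginning with $\mathsf m$. A step is marked if it starts from a marked configuration. If the queue of $y$ is empty, put
$$\rho(y,L,zR)=(z,L,R).$$

**Lemma 1.** *Let $\xi,\xi'$ be consecutive configurations with empty control queue in a run. Then $\rho(\xi')$ arises from $\rho(\xi)$ in one step. This step receives a token iff the control of $\xi$ has value 2 when it fetches.*

*If $\rho(\xi)$ is not marked, the passage from $\xi$ to $\xi'$ takes 4 steps, none of which executes $\mathsf m$. If it is marked, the passage takes $4+d$ steps, exactly one of which executes $\mathsf m$; here $d$ is the delay of the control of $\xi$.*

Proof: Let $\xi=(y,L,zR)$. The fetch raises $z$ in the stated case and deletes its first command $c$. For $c\neq\varepsilon$, inspection of the table shows that $E(c)$ performs $c$ on the pair $(L,R)$ and leaves $z$ on top of the right stack. For $c=\varepsilon$ it makes $z$ fetch from the top of $R$. In both cases this is one step of $(z,L,R)$. The appended word does nothing, and the step counts follow from rule 2. $\Box$

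The run of a point $x\in X$ is its *run of level $0$*. The run of level $j+1$ consists of the images under $\rho$ of those terms of the run of level $j$ whose control queue is empty. By Lemma 1 it is again a run of the automaton, for suitable tokens.

Each term of the run of level $j$ comes from the configuration of $f^n(x)$ for some $n$, and we call $n$ a *moment of level $j$*. By induction, the first such moment is less than $8^j$, and consecutive ones differ by at most $8^j$. Whether $n$ is a moment of level $j$, and the corresponding term, depend only on $f^n(x)$, and do so continuously.

The control of a run never changes its label. Thus the *label of level $j$*, that is, the label of the control in the run of level $j$, is a locally constant and $f$-invariant function on $X$. Labels and moments do not depend on the input or on values.

**Proposition 1.** *Let $m_0,m_1,\dots$ be positive integers. There are multiples $N_k$ of $m_k$ with $N_k\mid N_{k+1}$, clopen sets $V_0\supseteq V_1\supseteq\cdots$ with $f^{-1}(V_k)=V_k$, and continuous maps $\theta_k:V_k\to\mathbb Z/N_k$, all independent of the input, such that*
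$$\theta_k(f(x))=\theta_k(x)+1,\qquad \theta_{k+1}\equiv\theta_k \pmod{N_k}.$$
*Every sequence of residues satisfying these congruences is attained at a point of $\bigcap_k V_k$ whose cells all have value $0$.*

Proof: We choose levels $0=j_0<j_1<\cdots$ and prescribe mark 1 exactly for the levels $j_1,j_2,\dots$. Let $d_j$ be the delay prescribed for level $j$.

Fix one step of level $j_{k+1}$; it is marked. For $j_k\le j\le j_{k+1}$ let $n_j$ be the number of steps of level $j$ which simulate it. If exactly one of the $n_{j+1}$ steps is marked, Lemma 1 gives $n_j=4n_{j+1}+d_j$, and exactly one of these $n_j$ steps executes $\mathsf m$. For $j>j_k$ this is the only marked one, so the recursion continues down to $j_k$.

As the delays vary, $n_{j_k}$ runs through $4^{j_{k+1}-j_k}$ consecutive integers. We can therefore choose $j_{k+1}$ and the delays so that $M_k=n_{j_k}$ is a multiple of $m_k$.

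Let $V_k$ consist of the points with the prescribed labels at all levels $\le j_{k+1}$. For these points, consecutive moments of level $j_{k+1}$ differ by exactly $N_k=M_0\cdots M_k$. Let $-\theta_k(x)$ be the residue of these moments. The two identities follow.

Let $x^0$ have only empty queues, zero values and zero input bits. Give its control the label prescribed for level 0, and the $j$-th cell of its right stack the label prescribed for level $j$. Then $x^0\in\bigcap_k V_k$ and $\theta_k(f^n(x^0))=n$, and all values remain 0. By compactness every compatible sequence of residues is attained in the orbit closure of $x^0$. $\Box$

**Proposition 2.** *There are clopen sets $U_j$ with $f(U_j)\subseteq U_j$ and the following property. Let all cells of $x$ have value $0$, and let $\tau_0\le\tau_1\le\cdots\le\infty$ be times. The input bits of $x$ can be chosen so that its orbit first enters $U_j$ at a time in $(\tau_j,\tau_j+2\cdot8^j]$, and never enters $U_j$ if $\tau_j=\infty$.*

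Proof: Let $U_j$ consist of the points for which the control has nonzero value in the first term of the run of level $j$. This set is clopen. It is invariant because the value of a control never returns to 0.

Supply tokens exactly at the finite times among $s_i=\tau_i+8^i$. Note that $s_i+8^i\le s_{i+1}$. The run of each level starts with all values 0, because a nonzero value can first enter the stacks only through a fetch by the control. We claim that the run of level $j$ receives exactly one token for each $i\ge j$ with $s_i<\infty$, in a step beginning at a moment
$$t(j,i)\in[s_i,s_i+8^j).$$

This is clear for $j=0$. Assume it for $j$. Token $j$ changes the value of the control from 0 to 1. A token $i>j$ changes it to 2, and is handed on at the first fetch, which restores the value 1. That fetch begins at a moment
$$t(j+1,i)\le t(j,i)+7\cdot8^j<s_i+8^{j+1}\le s_{i+1},$$
hence before the next token arrives. By Lemma 1 the claim holds for $j+1$.

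The orbit therefore enters $U_j$ at time $t(j,j)+1$ if $s_j$ is finite, and never otherwise. $\Box$

## 4 Unimodal systems

**Definition 4.** A *unimodal system* is an even continuous map $h$ of $I=[-1,1]$ to itself, strictly increasing on $[-1,0]$, with $h(\pm1)=-1$. The *quadratic* systems are $h(x)=a(1-x^2)-1$, where $0<a\le2$. Intervals are closed and nondegenerate, and two intervals *overlap* if their interiors meet. A *homterval* is an interval $D$ with $0\notin\operatorname{int}h^n(D)$ for all $n\ge0$.

By theorems of Singer and Guckenheimer, a quadratic system has no homtervals unless the orbit of 0 converges to a periodic orbit (see [7] and [4, II.4–II.5]).

In this section $h$ has no homtervals. Then $h(x)>x$ on $(-1,0]$, since otherwise $[-1,x]$ would be a homterval. So $h$ has a unique positive fixed point $\alpha$, and $\alpha<h(0)$. Call an interval $D$ *free* if $\alpha\notin\operatorname{int}h^n(D)$ for all $n\ge0$. If some symmetric interval is free, then by continuity there is a largest one, $J=[-q,q]$, and $q\le\alpha$.

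**Lemma 2.** *Suppose that $J$ exists. Every free interval which overlaps $J$ is contained in $J$. There is $r\ge2$ such that $h^r(J)\subseteq J$, the intervals $T_i=h^i(J)$ with $0<i<r$ do not overlap $J$, and $\beta=h^r(q)\in\{-q,q\}$. The restriction $h^r|J$ is linearly conjugate to a unimodal system without homtervals.*

Proof: Since $h$ is a local homeomorphism at $\alpha$, an interval is free iff its image is free. Hence the symmetric hull of a free interval containing 0 is free. The union of two overlapping free intervals is also free, because their iterates overlap. Maximality of $J$ now gives the first assertion.

As $h(J)$ is not a homterval, there is a least $r\ge1$ such that $h^r(J)$ overlaps $J$. This interval is free, so $h^r(J)\subseteq J$. From $h(0)>\alpha\ge q$ we get $r\ge2$.

If $q=\alpha$, then $\beta=q$. If $q<\alpha$, no iterate of $J$ contains $\alpha$, since otherwise some $h^{rn}(J)\subseteq J$ would. Suppose in this case that $\beta\in\operatorname{int}J$. A slightly larger symmetric interval $J'$ would then satisfy $h^r(J')\subseteq J$ and $\alpha\notin h^i(J')$ for $i<r$. It would be free, contrary to maximality. So $\beta=\pm q$.

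No $T_i$ contains 0, so $h^r$ is strictly monotone on each half of $J$. Thus $x\mapsto-h^r(-\beta x)/\beta$ is a unimodal system. A homterval for $h^r|J$ would be a homterval for $h$. $\Box$

The point $\beta$ is periodic. Let $O$ be its orbit and $b=h(q)$. Then $O$ misses $\operatorname{int}J$, the largest point of $O$ is $b\ge\alpha$, and $T_1=[b,h(0)]$. The invariant set $P=O\cup\{-1,-q,q\}$ cuts $[-1,b]$ into *pieces*. One piece is $J$, and we call the others *outer*. Each outer piece is mapped monotonically onto a union of pieces. Let $B$ be the leftmost piece.

**Definition 5.** The graph $\Gamma$ of $h$ has as vertices the outer pieces, the halves $J^-=[-q,0]$ and $J^+=[0,q]$, the intervals $T_1,\dots,T_{r-1}$, and a copy $J^*$ of $J$. These are distinct as vertices even when they coincide as intervals. The edges are
$$J^\pm\to T_1,\qquad J^*\to T_1\to\cdots\to T_{r-1}\to J^*,$$
and $D\to D'$ whenever $D$ is outer, $D'$ is outer or one of $J^\pm$, and $h(D)\supseteq D'$.

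The *stage* of $B$ is 0, that of the other outer pieces is 1, and that of the remaining vertices is 2. Put $W_0=\{B\}$ and $W_2=\{T_1\}$. Let $W_1$ be the set of vertices of stage 1, or $\{B\}$ if there are none. A point $y$ *follows* a path $(v_n)$ if $h^n(y)\in v_n$ for all $n$.

**Lemma 3.**

(a) *Every vertex has between one and three predecessors. The stage never decreases along an edge.*

(b) *If $n$ is a sufficiently large multiple of $r$ and $s\le s'$, a path of length $n$ leads from any vertex of $W_s$ to any vertex of $W_{s'}$.*

(c) *Each $y\in h(I)$ follows an infinite path such that $h^n(y)\in h^r(J)$ whenever $v_n=J^*$.*

(d) *Each infinite path is followed by some $y\in h(I)$. If the path first visits $J^*$ at time $n$, then $h^n(y)$ can be prescribed arbitrarily in $h^r(J)$.*

Proof: (c) If $y\in T_1$, start at $T_1$. Otherwise start at an outer piece or a half of $J$ containing $y$. The image of an outer piece is the union of its successors, and from $J^\pm$ or $T_i$ the continuation is forced.

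(d) Up to the first visit to $J^*$, the image of each vertex covers the next, provided $J^*$ is read as $h^r(J)$. Pull back along the path, using compactness if $J^*$ is never visited. Once the point is in $J$, it follows the cycle.

(b) There is a loop at $B$. If $q=\alpha$, then $B=[-1,-q]$ is the only outer piece and $h(B)\supseteq J$, so the assertion is clear. Let $q<\alpha$. No iterate of $J$ contains $\alpha$, so $\alpha$ is interior to an outer piece $D_\alpha$, which carries a loop.

We first show that every outer piece $D$ leads to $D_\alpha$. Let $n$ be the first time with $0\in\operatorname{int}h^n(D)$. Then $h^n(D)$ contains $J$ and has endpoints in $O\cup\{-1\}$. Since $h$ is injective on $O$, we have $-\beta\notin O$, so $h^n(D)\ne J$. By Lemma 2, $h^n(D)$ is not free. Hence some point of $D$ is eventually mapped to $\alpha$. Its orbit avoids $J$, so it follows a path from $D$ to $D_\alpha$.

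Next put $\bar h=\min\{h,b\}$. This map equals $h$ on outer pieces and sends $J$ to $b$. The increasing union $\Lambda=\bigcup_n\bar h^n(D_\alpha)$ is connected. It consists of the pieces reachable from $D_\alpha$ through outer pieces, together with some points of $P$. It contains $J$, because $D_\alpha$ is not a homterval. Being $\bar h$-invariant, it contains $O$, and therefore all of $P\setminus\{-1\}$. So every piece other than $B$ is reachable from $D_\alpha$, and hence so is $T_1$. The loops at $B$ and $D_\alpha$ and the cycle of length $r$ through $T_1$ give (b).

(a) We have just seen that every vertex has a predecessor. Outer pieces on the same side of 0 have nonoverlapping images, so only $T_1$ can have more than two predecessors, and it has three. An outer piece other than $B$ has an image with endpoints in $O$, so it does not cover $B$. No edge leaves stage 2. $\Box$

## 5 Infinitely renormalizable systems

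**Definition 6.** A unimodal system $g$ is *infinitely renormalizable* if for arbitrarily large $m$ there is a symmetric interval $D$ with $g^m(D)\subseteq D$ such that $D,g(D),\dots,g^{m-1}(D)$ do not overlap.

If $m>2n$, the union of these intervals contains no fixed point of $g^n$, since such a point would lie in three of them. In particular the orbit of 0 does not converge to a periodic orbit. So infinitely renormalizable quadratic systems have no homtervals.

Let $g$ be infinitely renormalizable and without homtervals. Put $J_0=I$ and $p_0=1$. Suppose that $g_k=g^{p_k}|J_k$ is linearly conjugate to a unimodal system without homtervals. By the preceding observation it has a free symmetric interval. Lemma 2 gives $J_{k+1}\subset J_k$ and $r_k\ge2$, and we put $p_{k+1}=r_kp_k$. Let $\Gamma_k$ be the graph of $g_k$, with vertices regarded as subintervals of $J_k$. Its vertex $J^*$ is the interval $J_{k+1}$.

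By induction, $g^i(J_k)$ misses $\operatorname{int}J_k$ for $0<i<p_k$. Hence 0 is not periodic. Also $\bigcap_kJ_k=\{0\}$, for otherwise the image of this intersection would be a homterval.

The next statement extends [10, Example 3].

**Proposition 3.** *The system $g$ does not have chaotic limits.*

Proof: Suppose that $0\in A$ and $C=\omega(A)$ is chaotic. Since $g^{p_k}(0)\in J_k$, we have $0\in C$. So $C$ meets $\operatorname{int}J_k$, and by transitivity it lies in the closed invariant set $\bigcup_{i<p_k}g^i(J_k)$. A periodic orbit in $C$ then meets every $J_k$. It must contain 0, which is not periodic. $\Box$

**Definition 7.** A *code* is a finite or infinite sequence $w_0,w_1,\dots$ of infinite paths, where $w_k$ lies in $\Gamma_k$ and is indexed by the times $t_k,t_k+p_k,t_k+2p_k,\dots$. Here $t_0=0$, and $t_{k+1}$ is the first time at which $w_k$ visits $J^*$. The sequence ends with $w_k$ exactly when there is no such time.

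If $w_k(n)=J^*$, then $w_{k+1}(n)$ is defined. Let $\Delta_n$ be the interval $w_k(n)$ for the first $k$ with $w_k(n)\ne J^*$. If there is no such $k$, let $\Delta_n=\{0\}$.

**Lemma 4.** *For every code there is exactly one $y\in I$ with $g^n(y)\in\Delta_n$ for all $n$. Every $y\in g(I)$ arises from some code.*

Proof: Each $\Delta_n$ lies in $[-1,0]$ or in $[0,1]$. Two different points with the stated property would therefore bound a homterval.

For existence, let $w_K$ be a path of the code. By Lemma 3(d) some $y_K\in g_K(J_K)$ follows it. For $k=K-1,\dots,0$, the same lemma gives $y_k\in g_k(J_k)$ which follows $w_k$ and arrives at $y_{k+1}$ at time $t_{k+1}$. Then $g^n(y_0)\in w_k(n)$ for all $k\le K$ and all $n$ for which $w_k(n)$ is defined. By compactness, some $y$ satisfies this for all paths of the code. Since $\bigcap_k J_k=\{0\}$, we get $g^n(y)\in\Delta_n$ for all $n$.

The last assertion follows by applying Lemma 3(c) successively to $g_0,g_1,\dots$. $\Box$

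We now make the automaton of Section 3 generate the codes. Choose a multiple $m_k$ of $2^{k+1}p_{k+1}$ so large that every positive multiple $N$ of $m_k$ has two properties:

- Lemma 3(b) holds in $\Gamma_k$ with $n=N/p_k$.
- $\Gamma_k$ has at most $10^{N/2^{k+1}}$ paths of length $N/p_k$.

The second property can be achieved because $p_k\ge2^k$, so that by Lemma 3(a) there are at most $|\Gamma_k|\,9^{N/2^{k+1}}$ such paths. Take $N_k,V_k,\theta_k$ from Proposition 1 and put
$$X_0=X,\qquad X_{k+1}=\{x\in V_k\mid\theta_k(x)\equiv0\pmod{p_{k+1}}\}.$$
Each $X_k$ is clopen and invariant under $f^{p_k}$.

**Lemma 5.** *There are locally constant maps $v_k$ from $X_k$ to the vertices of $\Gamma_k$ with the following properties.*

(a) *$v_k(x)\to v_k(f^{p_k}(x))$ is an edge, and $v_k(x)=J^*$ implies $x\in X_{k+1}$. Consequently each $x\in X$ determines a code by $w_k(n)=v_k(f^n(x))$.*

(b) *Every code is determined by some $x\in X$.*

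Proof: (a) Fix $k$, and write $N=N_k$, $p=p_k$, $r=r_k$, $\ell=N/p$. On $X_k\setminus V_k$ let $v_k$ be constantly $B$. Call $x\in V_k$ a *marker* if $\theta_k(x)=p$. For a marker $x$, all the points $x_i=f^{iN}(x)$ are markers. At each marker we read from the input a proposed path for the preceding $N$ steps, and then correct the proposals so that they fit together.

*Proposals.* For a marker $x$, consider the data letters at the positions $0\le n<N$ with
$$\theta_k(x)+n\equiv2^k\pmod{2^{k+1}}.$$
They form a word of length $N/2^{k+1}$. Fix a surjection from such words onto the paths of length $\ell$ in $\Gamma_k$. Let $\pi(x)$ be the resulting path, $a(x)$ its initial vertex, and $s(x)$ the stage of $a(x)$.

*Corrected stages.* Put $\mu(x)=2$ if $x\in U_{2k+1}$, put $\mu(x)=1$ if $x\in U_{2k}\setminus U_{2k+1}$, and put $\mu(x)=0$ otherwise. This function never decreases along an orbit. Fix an integer $H$ with $HN\ge N+2\cdot8^{2k+1}$. Let $s'(x)$ be the largest $s\in\{0,1,2\}$ for which there is $i\in[0,H]$ with
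$$\mu(x_i)\ge s\qquad\text{and}\qquad s(x_j)\ge s\ \text{ for all } 0\le j<i. \tag{1}$$
Then $s'(x_1)\ge s'(x)$. Indeed, a witness $i>0$ for $x$ gives the witness $i-1$ for $x_1$, and the witness $i=0$ remains one.

*Corrected paths.* Let $a'(x)=a(x)$ if $a(x)\in W_{s'(x)}$, and otherwise let $a'(x)$ be a fixed vertex of $W_{s'(x)}$. Let $\pi'(x)=\pi(x)$ if this path leads from $a'(x)$ to $a'(x_1)$. Otherwise let $\pi'(x)$ be a fixed path of length $\ell$ between these two vertices; one exists by Lemma 3(b). The last vertex of $\pi'(x)$ is the first vertex of $\pi'(x_1)$.

For $x\in X_k\cap V_k$ there is a unique $t\in\{1,\dots,\ell\}$ such that $f^{tp}(x)$ is a marker. Let $v_k(x)$ be vertex number $\ell-t$ of $\pi'(f^{tp}(x))$, the vertices being numbered from 0 to $\ell$. This map is locally constant and has the edge property.

Suppose $v_k(x)=J^*$. The path then stays in the cycle through $J^*$. After $t$ steps it is in $W_0\cup W_1\cup W_2$, hence at $T_1$. So $t\equiv1\pmod r$, and $\theta_k(x)=(1-t)p\equiv0\pmod{p_{k+1}}$.

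(b) Let a code be given. We choose in turn the configuration of $x$, its data letters and its input bits.

Since $t_{k+1}\equiv t_k\pmod{p_k}$, Proposition 1 gives $x\in\bigcap_k V_k$, with all values 0, such that $\theta_k(x)+t_{k+1}\equiv0\pmod{p_{k+1}}$ whenever $t_{k+1}$ is defined. Call $n$ a $k$-*marker time* if $\theta_k(x)+n\equiv p_k\pmod{N_k}$. Such times are congruent to $t_k$ modulo $p_k$.

Extend each $w_k$ backwards to a two-sided path, using Lemma 3(a). Suppose that $w_k(n)$ has stage 2 at a $k$-marker time $n$. Then $t_{k+1}$ is defined and $n\equiv t_{k+1}+p_k\pmod{p_{k+1}}$. So the number of edges from $w_k(n)$ to $J^*$ is congruent to $-1$ modulo $r_k$, which forces $w_k(n)=T_1$. Thus at every $k$-marker time, a vertex $w_k(n)$ of stage $s$ belongs to $W_s$.

Choose the data letters so that at every $k$-marker time $n>t_k$ the proposal is the segment of $w_k$ from time $n-N_k$ to time $n$. Different $k$ use disjoint positions, so there is no conflict.

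For $s=1,2$ let $\tau_{2k+s-1}$ be the first time $\ge t_k$ at which $w_k$ has stage at least $s$. It is $\infty$ if there is no such time or no path $w_k$. The sequence $(\tau_j)$ is nondecreasing, since $t_k\le\tau_{2k}\le\tau_{2k+1}\le t_{k+1}$. Choose the input bits by applying Proposition 2 to the sequence $\tau_j+N_{\lfloor j/2\rfloor}$.

Fix $k$ and a $k$-marker time $n>t_k$. Put $u=f^n(x)$, so that $s(u)$ is the stage of $w_k(n-N)$. If $u\in U_j$ with $j\in\{2k,2k+1\}$, then $n-N>\tau_j$. Hence $\mu(u)\le s(u)$. If $s=s(u)\ge1$, then $\tau_{2k+s-1}\le n$, so the orbit is in $U_{2k+s-1}$ by time $n+HN$. Therefore
$$\mu(u)\le s(u)\le\mu(u_H),\qquad s(u)\le s(u_1)\le s(u_2)\le\cdots.$$
The witness $i=H$ in (1) shows that $s'(u)\ge s(u)$. Conversely, any $s$ satisfying (1) is at most $\mu(u)$ if $i=0$, and at most $s(u)$ if $i>0$. So $s'(u)=s(u)$.

It follows that $a'=a$, and then $\pi'=\pi$, at all $k$-marker times after $t_k$. Hence $v_k(f^n(x))=w_k(n)$ for $n=t_k,t_k+p_k,\dots$. $\Box$

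**Theorem 2.** *There is one Turing automaton which has every infinitely renormalizable unimodal system without homtervals as a factor.*

Proof: Let $g$ be such a system. For $x\in X$ let $\Delta(x)$ be the set $\Delta_0$ of the code determined by $x$. Then the set $\Delta_n$ of this code is $\Delta(f^n(x))$. By Lemma 4 there is a unique point $\varphi(x)$ with
$$g^n(\varphi(x))\in\Delta(f^n(x))\qquad\text{for all } n\ge0. \tag{2}$$
Uniqueness gives $\varphi f=g\varphi$. By Lemmas 4 and 5(b), $\varphi(X)\supseteq g(I)$.

The set $\{(x,y)\mid y\in\Delta(x)\}$ is closed. Indeed, if some $v_k(x)\ne J^*$, then $\Delta$ is constant near $x$. If all $v_k(x)=J^*$, then for each $k$ we have $\Delta(x')\subseteq J_k$ for $x'$ near $x$, and $\bigcap_k J_k=\{0\}=\Delta(x)$. By (2) the graph of $\varphi$ is closed, so $\varphi$ is continuous.

To cover the points outside $g(I)$ we add a sign to the state, as in [10, Proposition 9]. On $X\times\{-1,1\}$ put
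$$F(x,e)=(f(x),1),\qquad \psi(x,e)=e\,\varphi(x).$$
Then $F$ is a Turing automaton which does not depend on $g$. Since $g$ is even, $\psi F=g\psi$. The image of $\psi$ contains $[-1,g(0)]\cup[-g(0),1]=I$. $\Box$

**Corollary 2.** *Every infinitely renormalizable quadratic system, in particular the one at the limit of period doubling, is a factor of an automaton with two stacks, and of no automaton with fewer.*

Proof: Combine Theorem 2, Proposition 3 and Corollary 1. A finite automaton is a factor of a stack automaton which does not use its stack. $\Box$

## 6 Nonrecurrent systems

**Definition 8.** A unimodal system $g$ is *nonrecurrent* if $\inf_{n\ge1}|g^n(0)|>0$. Its *kneading sequence* $K=K_1K_2\cdots$ has $K_n=L$ if $g^n(0)<0$ and $K_n=R$ if $g^n(0)>0$. Words of equal length are compared at their first difference: $L<R$ if an even number of $R$'s precedes it, and $R<L$ otherwise.

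If $y\le y'$ and their first $n$ iterates, starting with $y$ and $y'$, are nonzero, then the corresponding words of signs are ordered in the same way (see [4, II.1]).

**Theorem 3.** *The nonrecurrent unimodal factors of any one dynamical system have only countably many kneading sequences. If the system is an automaton with finitely many stacks or a cellular automaton, all these sequences are computable.*

Proof: Let $\varphi$ be a factor map from $(Y,F)$ onto $(I,g)$. Take a rational $\delta>0$ with $|g^n(0)|\ge\delta$ for all $n\ge1$. Fix a countable dense set of continuous real functions on $Y$, and choose $\psi$ from it with $\sup|\psi-\varphi|<\delta/2$.

Consider the points $y\in Y$ with $|\psi(F^i(y))|\ge\delta/2$ for $1\le i\le n$, and record the word of signs of these $n$ numbers. It is also the word of signs of $g(\varphi(y)),\dots,g^n(\varphi(y))$. Since $g(\varphi(y))\le g(0)$, it is at most $K_1\cdots K_n$. Any $y$ with $\varphi(y)=0$ is among the points considered, and gives exactly $K_1\cdots K_n$. So $K_1\cdots K_n$ is the largest recorded word, and $K$ is determined by the pair $(\psi,\delta)$.

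For an automaton we may take $\psi$ rational-valued and dependent on finitely many coordinates. The $n$ numbers then depend computably on a finite part of $y$, and the largest word is found by a finite search. $\Box$

In particular, no dynamical system has the whole quadratic family among its factors, since the sequences used below are uncountably many.

**Example 1.** *There are uncountably many quadratic systems with chaotic limits which are factors of no automaton with finitely many stacks and of no cellular automaton.*

Proof: Let $K$ consist of $RLLRR$ followed by a noncomputable sequence of blocks $RR$ and $RL$. The word $RLL$ is the largest of length three, and it occurs only at the beginning of $K$. So $K$ exceeds all its proper shifts. Every sequence with this property which begins with $R$ is the kneading sequence of a quadratic system $g$ (see [4, III.1]).

The system $g$ is nonrecurrent, since a close return to 0 would be followed by $RLL$. Theorem 3 gives the negative assertions. As $K$ is not eventually periodic, the orbit of 0 does not converge to a periodic orbit, and $g$ has no homtervals.

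If some symmetric interval were free, Lemma 2 would give $r\ge2$ with $K_{i+r}=K_i$ for $0<i<r$. This fails for $r=2$ since $K_3\neq K_1$, for $r=3$ since $K_5\neq K_2$, and for $r\ge4$ since $RLL$ does not recur. Hence every interval has an iterate which is a neighbourhood $G$ of $\alpha$.

Put $C=[g^2(0),g(0)]$. We have $g(C)=C$, because $g^2(0)<0$ and $g(x)\ge x$ on $[-1,0]$. Choose an interval $D\ni\alpha$ with $D\cup g(D)\subseteq G$. Some $g^n(D)$ contains both 0 and $\alpha$, so
$$g^{n+1}(G)\supseteq g^{n+1}(D)\cup g^{n+2}(D)\supseteq[\alpha,g(0)]\cup[g^2(0),\alpha]=C.$$
Thus every subinterval of $C$ has an iterate equal to $C$, and so contains a periodic point. Hence $C$ is chaotic.

Since $g(x)>x$ on $(-1,0]$, every orbit either enters $C$ or lands on the fixed point $-1$. Therefore $g$ has chaotic limits. $\Box$
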